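# Exact and reversible frequency shifting for sequences of solitons and applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a procedure in the Fourier domain that shifts the frequency of a periodic sequence of solitons of the nonlinear Schrödinger equation, together with its radiation, by an arbitrary value. The procedure is exact and reversible, and it conserves the radiation level. It rests on the fact, proved here for all amplitudes, frequencies and spacings, that a soliton sequence is the unique and nondegenerate minimizer of the Hamiltonian at given power and momentum. Two applications are presented: (1) a sequence with small co-periodic radiation keeps its shape at all distances under any number of shifts of any size; (2) in waveguides with frequency dependent linear gain-loss, the amplitude and frequency of a repeatedly shifted sequence follow an explicit ODE model with a proved error bound.

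## 1. Introduction

Solitons of the nonlinear Schrödinger (NLS) equation keep their shape because dispersion and nonlinearity compensate each other, which makes them natural carriers of information in optical waveguides [1]. A soliton has an amplitude $\eta$, a frequency $\beta$, a position $y$ and a phase $\theta$. Moving a sequence of solitons to another frequency channel means changing $\beta$ while retaining the other parameters, including the phase relation between neighboring pulses.

Translating the spectrum by $\Delta\beta$ achieves this only if $\Delta\beta$ is a multiple of $2\pi/T$, where $T$ is the time-slot width. Sawtooth (serrodyne) phase modulation [2] is a classical alternative, but it is in general not exact for a soliton sequence (section 2.1). Peleg and Chakraborty [3] used Raman-induced shifts, which act gradually and separate the soliton from its radiation. The closest work is that of Nguyen and Huynh [4], whose *decomposition method* shifts a sequence by an arbitrary value and was tested by simulations with up to 16 shifts. That method reproduces an ideal sequence correctly. However, under repeated shifts it amplifies part of the radiation exponentially and later erases it (section 2.2.2). To our knowledge, no procedure for arbitrary shifts of a sequence has had a proved stability bound.

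In this paper we give such a procedure for sequences in a closed waveguide loop. The shifts form a one-parameter group, discard no data, and exactly conserve a measure of the radiation that is also conserved by the NLS equation. For co-periodic radiation, the distortion is therefore bounded by a constant times its initial value, *independently of the distance and of the number and sizes of the shifts*. We also bound the effect of general perturbations in the loop, and we turn the formal amplitude equation of [4] into a theorem.

The proofs require new facts about periodic waves of the focusing NLS equation. Angulo [5] proved co-periodic stability of dnoidal waves, and Gustafson, Le Coz and Tsai [6] characterized the real-valued waves variationally. A general frequency shift leads to waves with nontrivial phase. For these, Gallay and Hărăguş [7] proved stability in $H^1$ under a determinant condition that they checked numerically. Deconinck and Upsal [8] proved orbital stability of almost all spectrally stable waves, for classical perturbations, using higher conservation laws. Recently Kfoury, Le Coz and Tsai [9] parametrized the *defocusing* waves by their conserved quantities, and observed numerically that the waves minimize the Hamiltonian at fixed mass and momentum. Propositions 1 and 2 below prove the parametrization and the minimizing property in the focusing case, with uniqueness. They also give the stability conclusion of [7] without its condition. The use of conserved quantities as a Lyapunov functional follows [10, 11].

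Section 2 develops the procedure, section 3 contains the applications, and section 4 concludes. The longer proofs are in Appendices A–C.

## 2. The theoretical procedure for frequency shifting

### 2.1. Model, soliton sequences and their Fourier transforms

We consider
$$i\partial_z\psi+\partial_t^2\psi+2|\psi|^2\psi=0 \tag{1}$$
in a loop of $N$ time slots, that is, with period $NT$ in $t$. The soliton sequence with parameters $p=(\eta,\beta)\in(0,\infty)\times\mathbb R$, position $y$ and phase $\theta$ is $e^{i\theta}Q_p(t-y)$, where
$$Q_p(t)=\sum_{k\in\mathbb Z}\frac{\eta\,e^{i\beta(t-kT)}}{\cosh[\eta(t-kT)]}. \tag{2}$$
By the scaling $\psi\to\lambda\psi(\lambda t,\lambda^2z)$ we may take $T=2\pi$.

We write $f=\sum_\omega\hat f_\omega e^{i\omega t}$, $\omega\in N^{-1}\mathbb Z$, and call $\hat f_\omega$ the spectral lines. Let $\langle f\rangle$ be the time average, let $D=-i\partial_t$, and set
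$$(f,g)=\operatorname{Re}\langle f\bar g\rangle,\qquad \|f\|_\beta^2=\sum_\omega[1+(\omega-\beta)^2]\,|\hat f_\omega|^2 .$$

First, we record the spectrum. The sequence has only integer lines,
$$\hat Q_n=\tfrac12\operatorname{sech}x_n,\qquad x_n=a(n-\beta),\qquad a=\pi/(2\eta). \tag{3}$$
The sum over $n$ of $\operatorname{sech}x_n\operatorname{sech}x_{n+j}=(\tanh x_{n+j}-\tanh x_n)/\sinh(aj)$ telescopes, so
$$|Q_p(t)|^2=\frac14\sum_n\operatorname{sech}^2x_n+\sum_{j\ge1}\frac{j\cos jt}{\sinh aj}. \tag{4}$$
Only the constant term depends on $\beta$. By Poisson summation it equals $(\eta/\pi)[1+4\pi\eta\sum_{k\ge1}k\cos(2\pi k\beta)/\sinh(2\pi k\eta)]$. A general frequency shift thus changes $|Q_p|$, so it cannot be carried out exactly by a phase modulation.

Second, every sequence is an exact traveling wave. Appendix A shows that
$$D^2Q_p-vDQ_p+\Omega Q_p-2|Q_p|^2Q_p=0,\qquad v=2\beta+4\eta\sum_{k\ge1}\frac{\sin2\pi k\beta}{\sinh2\pi k\eta}, \tag{5}$$
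with $\Omega$ real and smooth in $p$. Hence $e^{i\Omega z}Q_p(t-vz)$ solves Eq. (1). These solutions are the known elliptic waves. The representation of periodic waves as exact sums of solitons goes back to Toda and Whitham [12].

Third, Eq. (1) is globally well posed for periodic $H^1$ data and conserves the power, momentum and Hamiltonian [13]:
$$M=(\psi,\psi),\qquad P=(D\psi,\psi),\qquad H=\langle|\partial_t\psi|^2-|\psi|^4\rangle .$$
With gradients taken with respect to $(\cdot,\cdot)$, it reads $\partial_z\psi=-\frac i2\nabla H$.

We fix $\eta_->0$ and $\eta_+>4\eta_-$. Unless stated otherwise, positive constants $c,C$ depend only on $\eta_\pm$. For integer $k$ one has $e^{ikt}Q_{\eta,\beta}=Q_{\eta,\beta+k}$, and the Galilean boost $\psi\to e^{ikt-ik^2z}\psi(t-2kz,z)$ preserves Eq. (1). All constructions below are covariant under this boost. In estimates we may therefore assume $0\le\beta\le1$, which makes the constants uniform in $\beta$.

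### 2.2. The frequency shifting procedure

#### 2.2.1. Measuring the parameters and the radiation

We want to read $\eta$ and $\beta$ from the conserved quantities. For the sequence $Q_p$,
$$M=\tfrac14\sum_n\operatorname{sech}^2x_n,\qquad P=\tfrac14\sum_nn\operatorname{sech}^2x_n .$$

**Proposition 1.** *The map $p\mapsto(M,P)$ is a diffeomorphism of $(0,\infty)\times\mathbb R$ onto*
$$\mathcal O=\{(M,P):M>0\}\setminus\{(M,nM):0<M\le\tfrac14,\ n\in\mathbb Z\}.$$

*Proof.* First, we show that the Jacobian is positive. Let $h=\operatorname{sech}^2\cdot\tanh$ and $A_k=\sum_nx_n^kh(x_n)$. Note that $A_1>0$. Differentiation gives
$$M_\eta=\frac{A_1}{2\eta},\quad M_\beta=\frac{aA_0}{2},\quad P_\eta-\beta M_\eta=\frac{A_2}{2a\eta},\quad P_\beta-\beta M_\beta=\frac{A_1}{2}. \tag{6}$$
Therefore
$$4\eta\det\frac{\partial(M,P)}{\partial(\eta,\beta)}=A_1^2-A_0A_2=-\sum_{j\ge1}(aj)^2Y_j,\qquad Y_j=\sum_nh(x_n)h(x_n+aj). \tag{7}$$

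For each $s>0$ there are constants $b_1,b_2,b_3$, depending only on $s$, such that
$$\begin{aligned}h(x)h(x+s)={}&b_1[\tanh(x+s)-\tanh x]+b_2[\operatorname{sech}^2x+\operatorname{sech}^2(x+s)]\\&+b_3[h(x)-h(x+s)].\end{aligned}$$
Indeed, $\tanh$, $\operatorname{sech}^2$ and $h$ have poles of orders 1, 2 and 3 at $i\pi/2$, so the constants can be chosen to match the principal parts there. Both sides are invariant under $x\to x+i\pi$ and $x\to-x-s$, so their difference is entire. It tends to zero as $\operatorname{Re}x\to\pm\infty$, and hence vanishes.

Summing over $x=x_n$ with $s=aj$ gives $Y_j=2jb_1+8b_2M$. At fixed $\eta$, the quantity (7) is thus an affine function of $M(\eta,\beta)$. The periodic function $\beta\mapsto M$ attains its maximum and its minimum. At both points $A_0=0$ by Eq. (6), so (7) equals $A_1^2>0$. An affine function that is positive at both ends of an interval is positive throughout it.

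Second, we show that the map is bijective. The function $M$ increases strictly with $\eta$ and tends to infinity. As $\eta\to0$ it tends to $0$ if $\beta\notin\mathbb Z$, and to $1/4$ if $\beta\in\mathbb Z$. The level set $M=M_0$ is therefore a smooth graph $\eta(\beta)$, over $\mathbb R$ if $M_0>1/4$ and over $\mathbb R\setminus\mathbb Z$ otherwise. Along it $dP/d\beta=\det/M_\eta>0$.

If $M_0>1/4$, the relation $P(\eta,\beta+1)=P+M$ shows that $P$ takes each real value once. If $M_0\le1/4$ and $\beta\to n\in\mathbb Z$, then $\eta(\beta)\to0$, because $M(\eta,n)>1/4$ for all $\eta>0$. The contribution of all lines other than $n$ then tends to zero, so $P\to nM_0$. Thus $P/M_0$ maps each interval $(n,n+1)$ bijectively onto itself. ∎

For a $2\pi$-periodic field $\phi\in H^1$ with $(M,P)\in\mathcal O$, we define its parameters $p=p(\phi)$ by requiring that $Q_p$ have the same $M$ and $P$. Its *radiation level* and its *distortion* are
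$$R(\phi)=H(\phi)-H(Q_p),\qquad d(\phi)=\min_{y,\theta}\|\phi-e^{i\theta}Q_p(\cdot-y)\|_\beta .$$
Both $p$ and $R$ are conserved by Eq. (1). If $\phi$ lies within a small distance $\delta$ of a sequence with parameters $p_0$, Proposition 1 gives $|p-p_0|+d(\phi)=O(\delta)$.

**Proposition 2.** *For every $p$, the minimizers of $H$ among $2\pi$-periodic $H^1$ fields with the power and momentum of $Q_p$ are exactly the sequences $e^{i\theta}Q_p(\cdot-y)$. Moreover, every field with $\eta(\phi)\in[\eta_-,\eta_+]$ satisfies*
$$c\,d(\phi)^2\le R(\phi)\le C\,d(\phi)^2. \tag{8}$$

The first statement is proved in Appendix B and the second in Appendix C. Neither requires the solitons to be well separated.

#### 2.2.2. Frequency shifting for a sequence of solitons

*Shortcomings of the decomposition method.* The method of [4] writes $\Delta\beta=\Delta\beta_1+\Delta\beta_2$, where $\Delta\beta_1$ is a multiple of $2\pi/T$. It translates the spectrum by $\Delta\beta_1$ and then moves the sech envelope by $\Delta\beta_2$. Up to a constant phase, the second step multiplies the line at offset $\omega$ from the central frequency by $\cosh(a\omega)/\cosh[a(\omega-\Delta\beta_2)]$. Lines outside a window $|\omega|\le L/2$ are replaced by their ideal values.

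Let $\Delta\beta_2>0$, and suppose that one line, at an offset $\omega_0\in[\ell\Delta\beta_2,L/2]$, has a small phase error. Then $\ell$ consecutive shifts multiply the error in the field by
$$\frac{\cosh a\omega_0}{\cosh a(\omega_0-\ell\Delta\beta_2)}\ge\cosh(a\ell\Delta\beta_2).$$
For the values in setup 3 of [4] ($\eta=1$, $T=L=15$, $\Delta\beta_2=0.3258$, $\ell=16$), this factor exceeds $10^3$. The simulations in [4] start from radiation-free data and so do not test this effect. Further shifts carry the line out of the window, where the error is erased. Without the window, the gain has no upper bound.

*The conservative procedure.* We use the two central lines to fix $y$ and $\theta$ and to balance $M$ and $P$. The remaining lines carry the radiation.

For given $p$, put $m=\lfloor\beta\rfloor$ and $q_j=\hat Q_{m+j}$. For a sequence $r=(r_j)_{j\ne0,1}$ with small norm $\|r\|^2=\sum(1+j^2)|r_j|^2$, put $e_j=|q_j+r_j|^2-q_j^2$ and define
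$$\Psi_p(r)=\sum_ju_je^{i(m+j)t},\qquad u_j=q_j+r_j\quad(j\ne0,1),$$
$$u_0=\Big[q_0^2-\sum_{j\ne0,1}(1-j)e_j\Big]^{1/2},\qquad u_1=\Big[q_1^2-\sum_{j\ne0,1}je_j\Big]^{1/2}. \tag{9}$$
These are the only positive values of $u_0,u_1$ for which $\Psi_p(r)$ has the same $M$ and $P$ as $Q_p$.

The shift $S_{\Delta\beta}$ of a field $\psi$ in the loop consists of five steps.

1. Split $\psi=\phi+\zeta$, where $\phi$ contains the integer lines. Determine $p=p(\phi)$.
2. Determine $y,\theta$ modulo $2\pi$ so that $u_j=e^{-i\theta+i(m+j)y}\hat\phi_{m+j}$ is positive for $j=0,1$. Set $r_j=u_j-q_j$ for $j\ne0,1$. Then $\phi=e^{i\theta}\Psi_p(r)(\cdot-y)$.
3. Set $\beta'=\beta+\Delta\beta$, $p'=(\eta,\beta')$, $m'=\lfloor\beta'\rfloor$ and $\zeta'=e^{i(m'-m)(t-y)}\zeta$.
4. Let $\sigma$ be the smallest positive root of $R(\Psi_{p'}(\sigma r))=R(\phi)$, and let $\sigma'=\|\zeta\|_\beta/\|\zeta'\|_{\beta'}$. Take $\sigma=1$ if $r=0$, and $\sigma'=1$ if $\zeta=0$.
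5. Define $S_{\Delta\beta}\psi=e^{i\theta}\Psi_{p'}(\sigma r)(\cdot-y)+\sigma'\zeta'$.

**Theorem 1.** *There is $\delta_0>0$, depending only on $\eta_\pm$, with the following property. Call $\psi$ admissible if $\eta(\phi)\in[\eta_-,\eta_+]$ and $R(\phi)\le\delta_0^2$. Then for every real $\Delta\beta$, the map $S_{\Delta\beta}$ is a bijection of the set of admissible fields, and:*

*(i) It replaces $\beta$ by $\beta+\Delta\beta$ and leaves $\eta$, $y$, $\theta$, $R(\phi)$ and $\|\zeta\|_\beta$ unchanged. In particular, it maps $e^{i\theta}Q_{\eta,\beta}(\cdot-y)$ to $e^{i\theta}Q_{\eta,\beta+\Delta\beta}(\cdot-y)$.*

*(ii) The radiation is translated by $m'-m$, where $|m'-m-\Delta\beta|<1$, with gains $c\le\sigma\le C$ and $3^{-1/2}\le\sigma'\le3^{1/2}$.*

*(iii) For integer $k$, $S_k\psi=e^{ik(t-y)}\psi$.*

*(iv) $S_{\Delta\beta_2}S_{\Delta\beta_1}=S_{\Delta\beta_1+\Delta\beta_2}$ for all real $\Delta\beta_1,\Delta\beta_2$.*

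*Proof.* First, we justify step 2. Suppose that $d=d(\phi)$ is small and is attained at $(\tilde y,\tilde\theta)$. Since $q_0,q_1\ge\frac12\operatorname{sech}a$, the two central lines of $\phi$ are nonzero, and their phases are within $Cd$ of $\tilde\theta-n\tilde y$, $n=m,m+1$. Hence $\theta-(m+j)y$ and $\tilde\theta-(m+j)\tilde y$ differ by at most $C(1+|j|)d$ modulo $2\pi$. As $q_j$ decays exponentially,
$$c\|r\|\le\|e^{-i\theta}\phi(\cdot+y)-Q_p\|_\beta\le C\,d(\phi). \tag{10}$$

Second, we justify step 4. On a small ball $\|r\|\le\rho_0$, the map $\Psi_p$ and the function $F_p(r)=R(\Psi_p(r))$ are smooth, with derivatives bounded uniformly in $p$. In particular $d(\Psi_p(r))\le C\|r\|$. Together with Eqs. (8) and (10), this gives
$$c\|r\|^2\le F_p(r)\le C\|r\|^2. \tag{11}$$
Taylor's formula then gives $F_p'(r)r=2F_p(r)+O(\|r\|^3)$, which is positive for $r\neq0$ once $\rho_0$ is reduced. Along each ray in the ball, $F_p$ therefore increases strictly from $0$ to at least $c\rho_0^2$.

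Choose $\delta_0^2\le c\rho_0^2$ so small that, by Eq. (8), every admissible field satisfies Eq. (10) and $\|r\|\le\rho_0$. For $r\ne0$, the equation in step 4 then has exactly one positive root with $\|\sigma r\|\le\rho_0$.

Statement (i) now holds by construction. The bounds on $\sigma$ follow from Eq. (11). Those on $\sigma'$ follow from $1+(x+s)^2\le3(1+x^2)$ for $|s|\le1$. For an integer shift $k$ we have $\Psi_{p'}=e^{ikt}\Psi_p$ and $F_{p'}=F_p$, so $\sigma=\sigma'=1$, which proves (iii).

Finally, the two sides of (iv) produce the same $p$, $y$ and $\theta$. They produce positive multiples of $r$ in the ball with the same value of $R$, and positive multiples of the same translate of the spectrum of $\zeta$ with the same norm. Hence they coincide. In particular, $S_{-\Delta\beta}$ inverts $S_{\Delta\beta}$. ∎

*Discussion.* By (iv), any number of consecutive shifts equals a single shift, so neither the gain nor the frequency lag in (ii) accumulates. The procedure does not divide by the spectral tails and needs no window or extrapolation. It may jump by $O(d+\|\zeta\|_\beta)$ when $\beta$ or $\beta'$ crosses an integer, but no argument below uses its continuity.

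## 3. Applications of the frequency shifting procedure

We apply shifts $\Delta\beta_k$ at distances $0<z_1\le z_2\le\cdots$, finitely many in each bounded interval. We write $p(z)$, $R(z)$ and $d(z)$ for the quantities of $\phi(\cdot,z)$. Differential identities between shifts are derived for smooth solutions. Their integrated forms extend to $H^1$ by continuous dependence on the data.

Let $\mathcal A_p=H-vP+\Omega M$. Equation (5) says that $\nabla\mathcal A_p(Q_p)=0$. Hence $dH=v\,dP-\Omega\,dM$ along the family $Q_p$, and
$$\nabla R(\phi)=\nabla\mathcal A_p(\phi)\big|_{p=p(\phi)},\qquad \nabla\mathcal A_p(Q_p+w)=2\mathcal Lw+O(\|w\|_\beta^2), \tag{12}$$
where
$$\mathcal Lw=(D^2-vD+\Omega)w-4|Q_p|^2w-2Q_p^2\bar w .$$
The operator $\mathcal L$ is symmetric with respect to $(\cdot,\cdot)$.

### 3.1. Stable propagation under repeated frequency shifting

Let $\psi$ solve Eq. (1) between the shifts. The intended parameters are
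$$p^{(th)}(z)=\Big(\eta(0),\ \beta(0)+\sum_{z_k\le z}\Delta\beta_k\Big).$$

**Theorem 2.** *Let $\psi(\cdot,0)$ be admissible. The constants below do not depend on the number, sizes or locations of the shifts.*

*(a) If $\zeta(\cdot,0)=0$, then for all $z\ge0$,*
$$p(z)=p^{(th)}(z),\qquad R(z)=R(0),\qquad c\,d(0)\le d(z)\le C\,d(0).$$

*(b) In general, let $\eta(0)\in[2\eta_-,\eta_+/2]$. There are positive $\gamma,\delta_1,C$, depending only on $\eta_\pm$ and $N$, with the following property. Put $b(z)=e^{\gamma z}\|\zeta(\cdot,0)\|_{\beta(0)}$. As long as $d(0)+b(z)\le\delta_1$,*
$$\|\zeta(\cdot,z)\|_{\beta(z)}\le b(z),\qquad |p(z)-p^{(th)}(z)|\le Cb(z)^2,\qquad d(z)\le C[d(0)+b(z)^2].$$

*Proof.* (a) Propagation and shifting both preserve $2\pi$-periodicity, $\eta$ and $R$, so the field remains admissible. Propagation also preserves $\beta$. The bounds on $d$ follow from Eq. (8).

(b) Suppose that the field is admissible and $\|\zeta\|_\beta\le1$. The terms of $|\psi|^2\psi$ that are linear in $\zeta$ contain no integer lines. Since $H^1$ is an algebra,
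$$\partial_z\phi=-\tfrac i2\nabla H(\phi)+O(\|\zeta\|_\beta^2),\qquad \partial_z\zeta=-iD^2\zeta+O(\|\zeta\|_\beta),$$
with remainders measured in $\|\cdot\|_\beta$. Proposition 1 and Eqs. (8) and (12) give
$$|\dot p|\le C\|\zeta\|_\beta^2,\qquad |\dot R|\le C\sqrt R\,\|\zeta\|_\beta^2,\qquad \frac{d}{dz}\|\zeta\|_\beta^2\le2\gamma\|\zeta\|_\beta^2 .$$
The last bound includes the variation of the norm with $\beta(z)$. By Theorem 1, the quantities $p-p^{(th)}$, $R$ and $\|\zeta\|_\beta$ do not jump at the shifts. Integration gives the stated bounds. For small $\delta_1$, these bounds keep the field admissible and $\|\zeta\|_\beta<1$, so the argument continues over the stated range. ∎

Part (a) covers radiation with the period of the sequence, such as that generated by any perturbation of Eq. (1) that is invariant under time translation. The conclusion of (a) cannot hold for all perturbations in every loop. For integer $\beta$ the sequence is a dnoidal wave, which is unstable for $N=2$ even when no shift is applied [5].

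### 3.2. Propagation in waveguides with frequency dependent linear gain-loss

We now consider the model of [4],
$$i\partial_z\psi+\partial_t^2\psi+2|\psi|^2\psi=\tfrac{i\epsilon}{2}\,g\psi, \tag{13}$$
for $2\pi$-periodic fields. Here $\epsilon>0$, and $g$ multiplies the $n$th line by a real number $g(n)$ with $|g(n)|\le1$.

First, we derive the ODE model. Equation (13) gives $\dot M=\epsilon(g\psi,\psi)$ and $\dot P=\epsilon(g\psi,D\psi)$. Replace $\psi$ by $Q_p$, use Eq. (6), and put $B_k=\sum_nx_n^kg(n)\operatorname{sech}^2x_n$. The result is $\dot p=\epsilon G(p)$, namely
$$\frac{d\eta}{dz}=\frac{\epsilon\eta}{2}\,\frac{A_1B_0-A_0B_1}{A_1^2-A_0A_2},\qquad \frac{d\beta}{dz}=\frac{\epsilon}{2a}\,\frac{A_1B_1-A_2B_0}{A_1^2-A_0A_2}. \tag{14}$$
The denominator is positive by the proof of Proposition 1. A boost only translates $g$, so $G$ is bounded and Lipschitz on the whole strip $\eta_-\le\eta\le\eta_+$.

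Suppose that $\epsilon g$ equals $\pm g_0$ on a band of width $W$ centered at $\beta$ and equals $-g_L$ elsewhere. Replacing the sums by integrals reduces Eq. (14) to
$$\dot\eta=\eta\,[-g_L+(g_L\pm g_0)\tanh(\pi W/4\eta)],$$
which is the equation derived formally in [4].

Second, we bound the error over the distances on which the amplitude changes by order one.

**Theorem 3.** *Fix $\Lambda>0$, and apply $\ell$ shifts of any sizes in $(0,\Lambda/\epsilon]$. Let $p^{(th)}$ start at $p(0)$, solve Eq. (14) between the shifts, and jump by $(0,\Delta\beta_k)$ at $z_k$. Assume that $\eta^{(th)}$ stays in $[2\eta_-,\eta_+/2]$. There are positive $\delta_2,C$, depending only on $\eta_\pm$ and $\Lambda$, such that if $d(0)+(\ell+1)\epsilon\le\delta_2$, then*
$$d(z)+|p(z)-p^{(th)}(z)|\le C[d(0)+(\ell+1)\epsilon],\qquad0\le z\le\Lambda/\epsilon .$$

*Proof.* We argue as long as $\eta\in[\eta_-,\eta_+]$ and $d$ is small. The balance laws for $M$ and $P$ give
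$$\dot p=\epsilon G(p)+O(\epsilon d). \tag{15}$$

On an interval between shifts, freeze $m$ at its initial value and boost so that $m=0$. Then $|\beta|\le1+C\Lambda$. Define $y,\theta$ from the lines $0$ and $1$ as in step 2, and write
$$u=e^{-i\theta}\psi(\cdot+y)=Q+w,\qquad Q=Q_{p(z)}.$$
The proof of Eq. (10) gives $\|w\|_\beta\le Cd$. By Eq. (12),
$$\partial_zu=-i\mathcal Lw+i(\mu_1+\mu_2D)u+\tfrac\epsilon2gu+O(d^2), \tag{16}$$
where $\mu_1=\Omega-\dot\theta$ and $\mu_2=\dot y-v$. The lines $0$ and $1$ of $u$ are real and bounded below. Their imaginary parts in Eq. (16) therefore give $\mu_1,\mu_2=O(d)$.

Let $f=\frac12gQ-G\cdot\partial_pQ$. This function has real, exponentially decaying lines. The definition of $G$ means that $(f,Q)=(f,DQ)=0$.

Differentiating Eq. (5) shows that $\mathcal L\partial_pQ$ is a real combination of $Q$ and $DQ$. Since $u$ and $Q$ have equal $M$ and $P$, both $(w,Q)$ and $(w,DQ)$ are $O(d^2)$. Hence $(\mathcal Lw,\partial_pQ)=O(d^2)$, and
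$$\dot R=(\nabla\mathcal A_p(u),\tfrac\epsilon2gu)=2\epsilon(\mathcal Lw,f)+O(\epsilon d^2).$$

As in the method of averaging, we cancel the leading term with a corrector. Put $\Gamma=(u,if)=(w,if)=O(d)$. We use Eq. (16), the two orthogonality relations for $f$, and the fact that $Q$, $gQ$, $f$ and $\partial_pf$ have real lines. This gives
$$\dot\Gamma=-(\mathcal Lw,f)+O(d^2+\epsilon d).$$
For a large constant $C_1$, the quantity $Z=R+2\epsilon\Gamma+C_1\epsilon^2$ is comparable to $d^2+\epsilon^2$ by Eq. (8). The last two displays give $|\dot Z|\le C\epsilon Z$.

At a shift, $R$ is unchanged and $|\Gamma|\le C\sqrt R$ on both sides, so $\sqrt Z$ increases by at most $C\epsilon$. Therefore
$$\sqrt{Z(z)}\le e^{C\Lambda}\big[\sqrt{Z(0)}+C\ell\epsilon\big],$$
which is the bound on $d$. The difference $p-p^{(th)}$ has no jumps, so Eq. (15) and Gronwall's inequality bound it too. For small $\delta_2$, these bounds maintain the two conditions assumed at the start. ∎

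## 4. Conclusions

We constructed a one-parameter group of frequency shifts for soliton sequences in a waveguide loop. It is exact on sequences, moves the radiation with them, and conserves the radiation level. For co-periodic radiation it gives stability at all distances under arbitrarily many shifts. With frequency dependent linear gain-loss, the dynamics follows the ODE model (14) with a proved error. The construction relies on the characterization of soliton sequences as the unique nondegenerate ground states at fixed power and momentum.

The results concern periodic sequences. Finite pulse trains on the line and collisions between sequences are not treated. The constants depend on the range of $\eta T$, and the lower constant in Eq. (8) comes from a compactness argument, so it is not explicit.

## Appendix A. Soliton sequences are traveling waves

The series (2) defines a meromorphic function $Q$ with
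$$Q(t+2\pi)=Q(t),\qquad Q(t+2ia)=-e^{-2a\beta}Q(t). \tag{A1}$$
Modulo these translations, its only pole is at $t=ia$. Since
$$Q(ia+s)=-ie^{-a\beta}\sum_k\frac{\eta\,e^{i\beta(s-2\pi k)}}{\sinh\eta(s-2\pi k)},$$
we have $Q(ia+s)=-ie^{-a\beta}[s^{-1}+iv/2+O(s)]$, with $v$ as in Eq. (5).

The function $Q^*=Q_{\eta,-\beta}$ equals $\bar Q$ on the real axis. As $v$ is odd in $\beta$, the doubly periodic product $QQ^*$ equals $-s^{-2}+O(1)$ at $t=ia+s$. The poles of orders 3 and 2 therefore cancel in $Q''+2QQ^*Q-ivQ'$. Subtracting a suitable multiple $\Omega Q$ leaves an entire function $E$ that satisfies (A1).

The Fourier coefficients of $E$ obey $e^{-2an}\hat E_n=-e^{-2a\beta}\hat E_n$, so $E=0$. This is Eq. (5). Its zeroth Fourier coefficient shows that $\Omega$ is real and smooth in $p$, because all lines of $Q$ are positive.

## Appendix B. Soliton sequences are the ground states

Fix $(M,P)\in\mathcal O$. The Gagliardo–Nirenberg inequality gives
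$$H(\phi)\ge\tfrac12\langle|\phi'|^2\rangle-C(M), \tag{B1}$$
with $C(M)$ locally bounded. The functionals $M$, $P$ and $\langle|\phi|^4\rangle$ are weakly continuous on periodic $H^1$. Hence a minimizer $u$ exists. We identify it in four steps.

*Step 1: $u$ is not a single line.* Otherwise $P/M$ is an integer, so $M>1/4$, and by a boost we may assume $P=0$. The field $(M-s^2/2)^{1/2}+s\cos t$ satisfies the constraints. For small $s\neq0$ it has
$$H=-M^2+(\tfrac12-2M)s^2+O(s^4)<-M^2=H(u),$$
a contradiction.

*Step 2: the profile equation.* By step 1, the gradients $2u$ and $2Du$ of the constraints are independent. Thus $u$ solves the differential equation in (5) with some real multipliers $v_u,\Omega_u$. The function $f=e^{-iv_ut/2}u$ solves
$$f''=\lambda f-2|f|^2f,\qquad\lambda=\Omega_u-v_u^2/4 .$$
Put $I=|f|^2$. The quantities $J=\operatorname{Im}\bar ff'$ and $\mathcal E=|f'|^2-\lambda I+I^2$ are constant, and
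$$I'^2=4\Pi(I),\qquad I''=2\Pi'(I),\qquad \Pi(I)=-I^3+\lambda I^2+\mathcal EI-J^2 .$$

If $I$ were constant, $u$ would be a single line. Hence $I_1=\max I$ and $I_2=\min I$ are distinct roots of $\Pi$. They are simple, since a double root is an equilibrium of the equation for $I$. As $\Pi\ge0$ on $[I_2,I_1]$, the third root satisfies $I_3<I_2$. The relation $I_1I_2I_3=-J^2$ then gives $I_3\le0\le I_2$. After a translation,
$$I=I_3+\nu^2\operatorname{dn}^2(\nu t,k),\qquad -\nu^2(1-k^2)\le I_3\le0, \tag{B2}$$
where $\nu^2=I_1-I_3$ and $k^2=(I_1-I_2)/\nu^2\in(0,1)$.

*Step 3: $I$ has minimal period $2\pi$.* Let the minimal period be $2\pi/j$, and for this step place a minimum of $I$ at $t=0$. On $(0,2\pi/j)$ write $u=\rho e^{i\varphi}$. Wherever $u\ne0$, the derivative of its phase is $v_u/2+J/I$, which has period $2\pi/j$. Define
$$\tilde u(t)=\rho(t/j)\,e^{ij\varphi(t/j)},\qquad0<t<2\pi .$$

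This function belongs to periodic $H^1$. If $I_2>0$, its total phase increment equals that of $u$. If $I_2=0$, then $J=0$ and $\tilde u$ vanishes at both ends. Passing from $u$ to $\tilde u$ preserves the averages of $\rho^2$, $\rho^4$, $\rho^2\varphi'$ and $\rho^2\varphi'^2$, and divides $\langle\rho'^2\rangle>0$ by $j^2$. Minimality forces $j=1$.

*Step 4: $u$ is a sequence.* Let $K,K'$ be the complete elliptic integrals for the modulus $k$. By step 3, $\nu=K/\pi$. Choose $\eta$ so that $a=\pi K'/K$. The classical Fourier series [14, §22.11] reads
$$\nu^2\operatorname{dn}^2(\nu t,k)=\text{const}+\sum_{j\ge1}\frac{j\cos jt}{\sinh aj}.$$
By Eq. (4), $|Q_{\eta,\beta}|^2=\iota(\beta)+\nu^2\operatorname{dn}^2(\nu t,k)$, with $\iota$ continuous and even. Step 2 applies to $Q_{\eta,\beta}$ by Eq. (5), and $\iota(\beta)$ is the third root of its cubic.

For $\beta=0$, the function $Q$ is positive and $v=0$, so $J=0$ and $\iota(0)=0$. For $\beta=1/2$, Eq. (3) gives $Q(\pi)=0$, so $\iota(1/2)=-\nu^2(1-k^2)$. By (B2) and the intermediate value theorem, $|u|=|Q_{\eta,\pm\beta}|$ for some $\beta$.

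The two cubics agree on $[I_2,I_1]$, so $\lambda$ and $J^2$ agree. Changing the sign of $\beta$ conjugates $Q$ and reverses $J$, so we can make $J$ agree too. The functions $f$ and $e^{-ivt/2}Q_{\eta,\beta}$ then solve the same ODE, with the same data at $t=0$ up to a constant phase. Hence $u=e^{i\theta+i\kappa t}Q_{\eta,\beta}$ with $\kappa$ real.

Periodicity forces $\kappa\in\mathbb Z$, so $u=e^{i\theta}Q_{\eta,\beta+\kappa}$. Proposition 1 determines these parameters uniquely from $(M,P)$. ∎

## Appendix C. Equivalence of the radiation level and the distortion

Write $Q=Q_p$, with $p$ in the compact set $[\eta_-,\eta_+]\times[0,1]$. If $\phi=Q+w$ has the same $M$ and $P$ as $Q$, then
$$R(\phi)=\mathcal A_p(Q+w)-\mathcal A_p(Q)=(\mathcal Lw,w)-\big\langle4|w|^2\operatorname{Re}(\bar Qw)+|w|^4\big\rangle. \tag{C1}$$
Since $-4|w|^2\operatorname{Re}(\bar Qw)-|w|^4\le4|Q|^2|w|^2$, this proves the upper bound in Eq. (8).

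For the lower bound, we first show:

(∗) *If a $2\pi$-periodic $\xi\in H^1$ is orthogonal to $Q$, $DQ$, $iQ$ and $Q'$, and $(\mathcal L\xi,\xi)\le0$, then $\xi=0$.*

Since $Q$ is a constrained minimizer, the form of $\mathcal L$ is nonnegative on $\{Q,DQ\}^\perp$. Thus $\xi$ minimizes the form on that space, and $\mathcal L\xi$ is a real combination of $Q$ and $DQ$.

Let $\mathcal V$ be the space of all functions on $\mathbb R$, periodic or not, with this last property. An element is determined by its value and derivative at $0$ and by the two real coefficients. Hence $\dim_{\mathbb R}\mathcal V\le6$.

Each function $\lambda e^{i\kappa t+i\theta}Q_p(\lambda t-y)$ solves the differential equation in (5), with $v,\Omega$ replaced by $\lambda v+2\kappa$ and $\lambda^2\Omega+\lambda v\kappa+\kappa^2$. Differentiating in the six parameters shows that $\mathcal V$ contains
$$iQ,\quad Q',\quad\partial_\eta Q,\quad\partial_\beta Q,\quad itQ,\quad Q+tQ' .$$

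Consider a real combination of these functions that is periodic and orthogonal to $Q$ and $DQ$. The coefficients of the last two vanish, because $iQ$ and $Q'$ are independent. The functions $iQ$ and $Q'$ are orthogonal to $Q$ and $DQ$, while
$$2(\partial_pQ,Q)=\partial_pM,\qquad 2(\partial_pQ,DQ)=\partial_pP .$$
By Proposition 1, the coefficients of $\partial_\eta Q$ and $\partial_\beta Q$ vanish too.

Applied to a vanishing combination, this shows that the six functions are independent, so they form a basis of $\mathcal V$. Applied to $\xi$, it shows that $\xi$ is a combination of $iQ$ and $Q'$. Hence $\xi=0$, which proves (∗).

Now suppose that the lower bound fails. Then there are fields $\phi_k$ with parameters $p_k\to p$, with $d(\phi_k)>0$, and with $R(\phi_k)/d(\phi_k)^2\to0$. By (B1), $R\ge cd^2-C$. So $d(\phi_k)$ is bounded and $R(\phi_k)\to0$.

Translate and rotate $\phi_k$ to minimize its $L^2$ distance from $Q_{p_k}$. Then $w_k=\phi_k-Q_{p_k}$ is orthogonal to $iQ_{p_k}$ and $Q_{p_k}'$. Along a subsequence, $\phi_k$ converges weakly in $H^1$ to a minimizer for the constraints of $Q_p$. The convergence is strong because $H(\phi_k)$ tends to the minimum. By Appendix B and the choice of translation and phase, the limit is $Q_p$. Thus $\|w_k\|_{H^1}\to0$.

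Let $\xi$ be a weak limit of $\xi_k=w_k/\|w_k\|_{H^1}$. The constraints give
$$2(w_k,Q_{p_k})=-M(w_k),\qquad 2(w_k,DQ_{p_k})=-P(w_k),$$
so $\xi$ satisfies all four orthogonality conditions in (∗).

Since $\|w_k\|_{H^1}\ge c\,d(\phi_k)$, Eq. (C1) gives $(\mathcal L_{p_k}\xi_k,\xi_k)\to0$. Write $(\mathcal L_pw,w)=\|w\|_{H^1}^2+\mathcal W_p(w)$. Compactness of the embedding $H^1\subset L^2$ gives $\mathcal W_{p_k}(\xi_k)\to\mathcal W_p(\xi)$, so $\mathcal W_p(\xi)=-1$. Hence $\xi\ne0$ and $(\mathcal L\xi,\xi)=\|\xi\|_{H^1}^2-1\le0$, which contradicts (∗). ∎
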